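# The endomorphisms of the Cuntz algebra $\mathcal O_2$ that preserve Thompson's groups $F$ and $T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlak, Hong and Szymański asked which endomorphisms $\lambda_u$ of $\mathcal O_2$ preserve the Thompson groups $F\subset T\subset V$. They proved that $\lambda_u(V)\subseteq V$ if and only if $u\in V$, and left open whether $\lambda_u(F)\subseteq V$ or $\lambda_u(T)\subseteq V$ forces $u\in V$. We show that neither does. We classify the endomorphisms that map $F'=[F,F]$, $F$ or $T$ into $V$, and give a sharp rigidity criterion in each case. We then determine all endomorphisms with $\lambda_u(F)\subseteq F$ and all with $\lambda_u(T)\subseteq T$.

## 1. Introduction

### Notation

Let $S_0,S_1$ be the generating isometries of $\mathcal O_2$. Endomorphisms are unital and $*$-preserving. Each has the form $\lambda_u(S_i)=uS_i$ for a unique unitary $u$ [Cu]. For a binary word $\mu$, let $S_\mu$ be the corresponding product and $P_\mu=S_\mu S_\mu^*$. A word is *mixed* if it contains both letters. A monomial $S_\mu S_\nu^*$ is *mixed* if $\mu$ and $\nu$ are.

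Let $X=\{0,1\}^{\mathbb N}$ and let $\mathcal D=C(X)\subset\mathcal O_2$ be the diagonal. We identify clopen sets with projections of $\mathcal D$. Let $\Omega\subset X$ consist of the binary expansions of irrational numbers. We represent $\mathcal O_2$ faithfully on $H=\ell^2(\Omega)$ by $S_i\delta_\omega=\delta_{i\omega}$.

Let $\mathcal I$ be the set of finite sums $\sum S_{\mu_j}S_{\nu_j}^*$ in which the $P_{\mu_j}$ are pairwise orthogonal, as are the $P_{\nu_j}$. We also regard its elements as partial homeomorphisms of $X$, and as right-continuous piecewise affine partial maps of $[0,1)$ or of $\mathbb T=\mathbb R/\mathbb Z$. The unitaries in $\mathcal I$ form $V$ [Bi, Ne]. Those continuous on $\mathbb T$ form $T$, and the increasing ones form $F$. Put
$$s=S_0S_1^*+S_1S_0^*\in T,\qquad x=S_{00}S_0^*+S_{01}S_{10}^*+S_1S_{11}^*\in F,$$
$$x_\mu=S_\mu xS_\mu^*+1-P_\mu\in F.$$
The flip-flop automorphism is $\sigma=\lambda_s$.

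### Previous results

The best results known to me are those of Barlak, Hong and Szymański [BHS].

* $\lambda_u(V)\subseteq V$ if and only if $u\in V$.
* If $\lambda_u$ is an automorphism and $\lambda_u(F)\subseteq V$, then $u\in V$.
* If $\lambda_u(T)\subseteq V$ and $\lambda_u(\mathcal D)\subseteq\mathcal D$, then $u\in V$. The same holds for $F$ if, in addition, $\lambda_u(S_0S_1^*)$ is a sum of monomials.

They leave open whether the extra hypotheses are needed, and whether $\lambda_u(F)\subseteq V$ implies $\lambda_u(\mathcal D)\subseteq\mathcal D$. They refer to separate work for the problem of finding the $u\in V$ with $\lambda_u(F)\subseteq F$. I know of no published solution to it.

### New results

For $v\in V$, let $f_i$ be the projection onto $\ker(vS_i-1)$. We will show that $f_0,f_1\in\mathcal O_2$, and that for every projection $q\in\mathcal O_2$ with $q\le f_0+f_1$ the element
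$$v[q]=v+(1-vsv^*)(q-f_0)(S_0-S_1)^*$$
is unitary. The notation $v[q]$ always refers to such $v$ and $q$. An *end unitary* for an endomorphism $\alpha$ is a unitary $w\in\mathcal O_2$ with $w\alpha(P_\mu)=\alpha(P_\mu)$ for all mixed $\mu$.

**Theorem A.** Let $u\in\mathcal O_2$ be unitary.

1. $\lambda_u(T)\subseteq V$ if and only if $u=v[q]$ for some $v,q$. In that case $\lambda_u=\lambda_v$ on $T$.
2. $\lambda_u(F')\subseteq V$ if and only if $\lambda_u=\operatorname{Ad}(w)\circ\lambda_{v[q]}$ for some $v,q$ and some end unitary $w$ for $\lambda_v$. In that case $\lambda_u=\lambda_v$ on $F'$.
3. $\lambda_u(F)\subseteq V$ if and only if $\lambda_u$ is as in (2) and both $w\lambda_v(x_{00})w^*$ and $w\lambda_v(x_{11})w^*$ lie in $V$.

For example, for every projection $c\in\mathcal O_2$, the unitary
$$u_c=x^{-1}\bigl(1-(S_{00}-S_{10})\,c\,(S_{00}-S_{10})^*\bigr)$$
satisfies $\lambda_{u_c}(F)\subseteq F$ and $\lambda_{u_c}(T)\subseteq T$. If $c\notin\mathcal D$, then $\lambda_{u_c}(\mathcal D)\not\subseteq\mathcal D$ and $u_c\notin V$ (Example 6).

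For an endomorphism $\alpha$, put $t_i=\alpha(S_i)$. Consider the following conditions, each required for $i=0,1$ and all $h\in\mathcal O_2$:

* $(R_T)$: if $t_ih=h$, then $h=0$.
* $(R_F)$: if $t_iht_i^*=h$, then $h=0$.
* $(R_{F'})$: if $t_i^nt_i^{*n}h=h$ for all $n$, then $h=0$.

We have $(R_{F'})\Rightarrow(R_F)\Rightarrow(R_T)$.

**Theorem B.** Let $\Gamma\in\{F',F,T\}$, and suppose that $\alpha=\lambda_u$ maps $\Gamma$ into $V$.

1. If $(R_\Gamma)$ holds, then $u\in V$, and no other endomorphism agrees with $\alpha$ on $\Gamma$.
2. If $(R_\Gamma)$ fails, then $\lambda_{u'}=\alpha$ on $\Gamma$ for uncountably many unitaries $u'\notin V$.

Following [BHS], $\alpha$ is *modestly scaling* if there is no infinite word whose prefixes $\mu$ all satisfy $\alpha(P_\mu)\ge p$ for one nonzero projection $p\in\mathcal O_2$. This implies $(R_{F'})$, because every nonzero hereditary subalgebra of $\mathcal O_2$ contains a nonzero projection. Automorphisms, and endomorphisms preserving the core UHF algebra, are modestly scaling [BHS, Proposition 3.3]. So the automorphism theorem of [BHS] extends to a larger class of maps and a smaller group.

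**Corollary.** If $\lambda_u$ is modestly scaling, then $\lambda_u(F')\subseteq V$ if and only if $u\in V$.

For clopen $Q\subseteq X$, let $\tau_Q\in V$ interchange $0\omega$ and $1\omega$ for $\omega\in Q$ and fix all other points. An endomorphism is *elementary* if it equals $\lambda_{v\tau_Q}$, where $v\in F\cup Fs$ and the map $vS_0$ carries $Q$ onto itself. We allow $Q=\emptyset$.

**Theorem C.**

1. $\lambda_u(T)\subseteq T$ if and only if $u=v[q]$ with $\lambda_v(T)\subseteq T$. For $v\in V$, the latter holds if and only if $\lambda_v=\operatorname{Ad}(g)\circ\beta$ with $g\in T$ and $\beta$ elementary.
2. $\lambda_u(F)\subseteq F$ if and only if $\lambda_u=\operatorname{Ad}(w)\circ\lambda_{v[q]}$, where $\lambda_v(F)\subseteq F$ and $w$ is an end unitary for $\lambda_v$ commuting with $\lambda_v(F)$. For $v\in V$, we have $\lambda_v(F)\subseteq F$ if and only if
$$\lambda_v=\sum_{j=1}^n g_j\,\beta_j(\cdot)\,g_j^*,\tag{1}$$
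where the $\beta_j$ are elementary, the $g_j\in\mathcal I$ are isometries with $\sum g_jg_j^*=1$, and $\beta_j(F)$ fixes every discontinuity of $g_j:[0,1)\to[0,1)$.
3. An automorphism maps $F'$ into $T$ (respectively, into $F$) if and only if it equals $\operatorname{Ad}(g)$ or $\operatorname{Ad}(g)\circ\sigma$ with $g\in T$ (respectively, $g\in F$).

### Related ideas

Haagerup and Olesen [HO] observed that the two states of $\mathcal O_2$ attached to $0^\infty$ and $1^\infty$ agree on $T$. The construction in Section 3 is an operator-valued form of this observation. They also recovered diagonal projections from fixed vectors of subgroups of $V$. Brothier and Wijesena [BW] study the restrictions of atomic representations of $\mathcal O_2$ to the Thompson groups. Semiconjugacies similar to the map $\psi$ of Section 7 are used for abstract embeddings into $V$ in [HSZ].

## 2. Preliminaries

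We use the following standard facts [CFP]. The group $F'$ consists of the elements of $F$ that are the identity near $0$ and $1$. It is infinite and simple, it is transitive on the dyadic points of $(0,1)$, and $F=\langle F',x_{00},x_{11}\rangle$. Every mixed monomial $S_\mu S_\nu^*$ equals $gP_\nu$ for some $g\in F'$. For an open interval $I\subseteq(0,1)$ with dyadic endpoints, the group $F_I$ of elements compactly supported in $I$ is isomorphic to $F'$.

Any two nonempty clopen sets are matched by an increasing element of $\mathcal I$, since they can be split into equally many cylinders. If $v\in V$, then $\lambda_v(\mathcal I)\subseteq\mathcal I$. For $g\in V$, the projection $\operatorname{supp}g$ onto the span of the moved basis vectors lies in $\mathcal D$.

Write $a_{\eta\omega}=\langle a\delta_\omega,\delta_\eta\rangle$. "Diagonal" means diagonal in this basis, and does not presuppose membership in $\mathcal O_2$.

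The matrix of a monomial is the indicator function of its graph over $\Omega$. Two such graphs are nested or disjoint, because dyadic affine maps that agree at an irrational point are equal. So for $a\in\mathcal O_2$ and $\varepsilon>0$ there is a finite sum
$$b=\sum_j c_jS_{\mu_j}S_{\nu_j}^*\quad\text{with disjoint graphs and }\|a-b\|<\varepsilon.\tag{2}$$

**Lemma 1.** Let $a\in\mathcal O_2$.

(a) If $c\ne0$ is isolated in the set of entries of $a$, the positions with entry $c$ form a finite disjoint union of graphs of monomials. In particular, every partial permutation matrix in $\mathcal O_2$ lies in $\mathcal I$.

(b) The function $m_a(\omega)=\inf_\eta\|a\delta_\omega-\delta_\eta\|$ belongs to $\mathcal D$. So does $\omega\mapsto\sum_\eta\chi(a_{\eta\omega})$, for every Lipschitz function $\chi:\mathbb C\to\mathbb R$ vanishing near $0$.

(c) Suppose $a$ is a partial isometry with diagonal source and range projections. Then there is $a'\in\mathcal I$ with the same source and range such that $a'\delta_\omega=a\delta_\omega$ whenever $a\delta_\omega$ is a basis vector.

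(d) For $g\in V$, the projection onto $\ker(g-1)$ lies in $\mathcal O_2$.

*Proof.* (a) In (2), take $2\varepsilon$ smaller than the distance from $c$ to $0$ and to the other entries. A position with entry $c$ lies on one of the graphs, and all entries of $a$ on that graph then equal $c$.

(b) For $b$ as in (2), both functions depend on finitely many letters of $\omega$. They converge uniformly as $b\to a$. For the second function this uses that a column of $a$ has at most $\|a\|^2/\delta^2$ entries of modulus at least $\delta$, and likewise for $b$.

(c) We may assume $a\notin\mathcal I$. By (a), some nonzero column and some nonzero row have no entry equal to $1$. Choose $\varepsilon<1/8$ so that all their entries are more than $2\varepsilon$ away from $1$. Let $a''$ be the sum of the monomials in (2) with $|c_j-1|<\varepsilon$.

On their graphs the entries of $a$ have modulus greater than $3/4$. A row or column has at most one such entry, so $a''\in\mathcal I$. The graph of $a''$ contains every position where $a$ has entry $1$, and it misses the chosen row and column. The remaining parts of the source and range of $a$ are therefore nonempty clopen sets. Add to $a''$ an element of $\mathcal I$ matching them.

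(d) The periods of the periodic points of $g$ in $\Omega$ are bounded. This is known [Br2], and we include a proof. Let $B$ be the finite set of left endpoints of the affine pieces of $g$, and let $\omega$ have least period $n$. Cut $[0,1)$ at $\bigcup_{0\le j<n}g^{-j}B$, and let $[r,r')$ be the piece containing $\omega$. The maps $g,\dots,g^n$ are affine on it. Since $\omega$ is irrational, $n$ is the least positive integer such that $g^n$ is the identity on a right neighbourhood of $r$. This integer depends only on the orbit of $r$, and that orbit meets $B$.

If $N$ is a common multiple of the periods, the required projection is $(1-\operatorname{supp}g^N)\frac1N\sum_{j=0}^{N-1}g^j$. ∎

## 3. Exchanging the two ends

Binary expansion maps $X$ onto $\mathbb T$. A dyadic point $r$ has a left preimage $r^-$ and a right preimage $r^+$. In particular $0^+=0^\infty$ and $0^-=1^\infty$.

Fix an endomorphism $\alpha$, and put $t_\mu=\alpha(S_\mu)$ and $z=\alpha(s)$. Let $E$ be the projection-valued measure on $X$ with $E(\mu X)=t_\mu t_\mu^*$. We also write $E$ for its image on $\mathbb T$. For $g\in V$ we have $\alpha(g)E(A)\alpha(g)^*=E(gA)$. If two elements of $\mathcal I$ agree on a clopen set containing $A$, their images under $\alpha$ agree on $E(A)H$.

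Define
$$k_i=E(i^\infty)=\lim_n t_i^nt_i^{*n},\qquad k=k_0+k_1=E(0),\qquad e=zkz=E(\tfrac12),$$
where the limit is strong. The operator $U=t_0k_0+t_1k_1$ is a unitary on $kH$ commuting with $k_0$ and $k_1$. Let $f_i\le k_i$ be the projection onto $\ker(t_i-1)$. Then $f=f_0+f_1$ projects onto the fixed vectors of $U$, and $f_i=t_it_i^*f$. These operators need not lie in $\mathcal O_2$.

A unitary of $\mathcal O_2$ is an end unitary exactly when it is the identity on $(1-k)H$. It then commutes with $\alpha(F')$, which acts trivially on $kH$.

Let $\rho_r\in T$ be rotation by the dyadic number $r$, and write $[r,\xi]=\alpha(\rho_r)\xi$ for $\xi\in kH$. The subspace
$$K=\bigoplus_{r\text{ dyadic}}E(r)H=\bigoplus_r\,[r,kH]$$
reduces $\alpha(\mathcal O_2)$. Comparing germs at $0^\pm$ gives
$$t_i[r,\xi]=\Bigl[\frac{r+i}2,\;U\xi\Bigr],\tag{3}$$
where $r$ is taken in $[0,1)$ if $\xi\in k_0H$, and in $(0,1]$ if $\xi\in k_1H$.

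Iterating (3), and using $\alpha(g)t_\nu=t_\mu$ for each summand $S_\mu S_\nu^*$ of $g\in T$, we obtain
$$\alpha(g)[r,\xi]=\bigl[g(r),\,(U^{n_+}k_0+U^{n_-}k_1)\xi\bigr].\tag{4}$$
Here $2^{-n_+}$ and $2^{-n_-}$ are the right and left slopes of $g$ at $r$.

**Lemma 2.** (a) The space of vectors fixed by $\alpha(F_I)$ is $(1-E(I))H$.

(b) The range projection of $\alpha(x_\mu)-1$ is $t_\mu(1-f)t_\mu^*$.

*Proof.* (a) If $\xi$ is fixed, the finite measure $\langle E(\cdot)\xi,\xi\rangle$ is $F_I$-invariant. Every compact subset of $I$ has infinitely many disjoint translates, so $E(I)\xi=0$. Conversely, each element of $F_I$ is the identity near the complement of $I$.

(b) Since $x$ has no fixed point in $(0,1)$, the same argument shows that the fixed vectors of $\alpha(x)$ lie in $kH$. There $\alpha(x)=Uk_0+U^{-1}k_1$, so the fixed space is $fH$. Finally, $\alpha(x_\mu)-1=t_\mu(\alpha(x)-1)t_\mu^*$. ∎

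**Lemma 3.** Let $l\le k$ be a projection commuting with $U$, such that $d=l-k_0\in\mathcal O_2$. Then
$$t_0'=t_0+(1-z)Ud,\qquad t_1'=t_1-(1-z)Ud$$
define an endomorphism $\alpha'$. It agrees with $\alpha$ on $K^\perp$, and on $K$ it satisfies (3) and (4) with $(l,k-l)$ in place of $(k_0,k_1)$. It has the same $z,k,U,f$ as $\alpha$, and the same measure $E$ on $\mathbb T$, while $k_0'=l$.

*Proof.* We have $Ud=(t_0^2t_0^*+t_1^2t_1^*)d\in\mathcal O_2$. On $(1-k)H$ we have $t_i'=t_i$. On $kH$, formula (3) says
$$t_0=Uk_0+zUk_1,\qquad t_1=zUk_0+Uk_1.$$
Hence $t_0'=Ul+zU(k-l)$ and $t_1'=zUl+U(k-l)$ there. For $r\neq0$, formula (3) does not depend on the splitting of $k$. So the $t_i'$ satisfy (3) for the new splitting.

The Cuntz relations follow, as do (4) and the equalities $k_0'=l$, $k_1'=k-l$, $U'=U$. By (4), $\alpha'(\rho_r)=\alpha(\rho_r)$. This gives $z'=z$ and $E'(r)=E(r)$ for dyadic $r$. ∎

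Applying the lemma to $\alpha'$ with the projection $k_0$ recovers $\alpha$. We use two special cases.

**Exchange of fixed vectors.** Suppose $f\in\mathcal O_2$, and let $q\le f$ be a projection in $\mathcal O_2$. Take $l=k_0-f_0+q$ and call the result $\alpha^q$. Since $Ud=d$, formula (4) gives
$$\alpha^q=\alpha\quad\text{on }T.\tag{5}$$
The fixed projection of $\alpha^q(S_0)$ is $q$, so different $q$ give different endomorphisms. Also $(\alpha^q)^{f_0}=\alpha$. For $\alpha=\lambda_v$ we have $z=vsv^*$, so $(\lambda_v)^q=\lambda_{v[q]}$.

**Exchange of a clopen set.** Let $\alpha=\lambda_v$ with $v\in V$, and let $Q$ be clopen with $t_i(Q)=Q$ for some $i$. Take $l=k_0-Q$ if $i=0$, and $l=k_0+Q$ if $i=1$. This interchanges $t_0$ and $t_1$ on $Q$, so $\alpha'=\lambda_{v\tau_Q}$. Put
$$\kappa_r=\alpha(\rho_r)\,(t_iQ+1-Q)\,\alpha(\rho_r)^*\in V.$$
This element is the identity on $(1-E(r))H$. By (4), for $g\in T$,
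$$\alpha(g)\kappa_r\alpha(g)^*=\kappa_{g(r)},\qquad \alpha'(g)=\alpha(g)\prod_r\kappa_r^{\pm(n_+-n_-)}.\tag{6}$$
The product runs over the finitely many $r\in\mathbb T$ at which the two slopes of $g$ differ. For $g\in F'$ it does not involve $r=0$.

## 4. Proof of Theorem A

Call an endomorphism *straight* if it maps all mixed monomials into $\mathcal I$.

**Proposition 4.** If $\alpha(F')\subseteq V$, then $f\in\mathcal O_2$, and $\alpha^q$ is straight for some $q$.

*Proof.* By Lemmas 1(d) and 2(b), $t_{01}(1-f)t_{01}^*\in\mathcal O_2$. Hence $f\in\mathcal O_2$.

The group $F_I$ has no proper subgroup of finite index, so every finite orbit of $\alpha(F_I)$ in $\Omega$ is a point. Its fixed space is therefore spanned by basis vectors. By Lemma 2(a), each $E(I)$ is diagonal. Hence $k$ and $e$ are diagonal.

Put $a=\alpha(x_{10})$, $b=\alpha(x_{01})$ and $c=\operatorname{supp}a$. The ranges of $a-1$ and $b-1$ are orthogonal. If both permutations moved $\omega$, then
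$$\langle(a-1)\delta_\omega,(b-1)\delta_\omega\rangle\ge1.$$
So their supports are disjoint. Thus $cH$ contains the range of $a-1$ and is orthogonal to the range of $b-1$.

By (4), on $kH$ we have $zaz=Uk_0+k_1$ and $zbz=k_0+U^{-1}k_1$. The projection $l=z(ce)z\le k$ therefore dominates $k_0-f_0$ and is orthogonal to $k_1-f_1$. Hence $l=k_0-f_0+q$ for a projection $q\le f$. Moreover $q=flf=fzczf\in\mathcal O_2$.

Let $E'$ be the spectral measure of $\alpha^q$. The projections $E'(\frac12^+)=zlz=ce$ and $E'(\frac12^-)=e-ce$ are diagonal. By (5) and transitivity of $F'$, so are the $E'(r^\pm)$ for all dyadic $r\in(0,1)$.

The cylinder of a mixed word $\nu$ consists of two points $r^+,r'^-$ and the preimage of $(r,r')$, where $0<r<r'<1$. Thus $\alpha^q(P_\nu)$ is diagonal, and it lies in $\mathcal I$ by Lemma 1(a). A mixed monomial has the form $gP_\nu$ with $g\in F'$, so its image lies in $\mathcal I$. ∎

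Put $P=P_{01}+P_{10}$. For an endomorphism $\alpha$, let
$$p=\alpha(P),\qquad y=\alpha(sP)=zp.$$
Then $y^*y=p$, $yy^*=1-p$, $e\le p$ and $yey^*=k$.

**Lemma 5.** (a) The endomorphism $\alpha$ is determined by $y$ and its values on mixed monomials. If $\alpha$ is straight and $y\in\mathcal I$, then $\alpha=\lambda_v$ with $v\in V$.

(b) The values on mixed monomials determine $p-e$ and $y(p-e)$. If $\alpha$ is straight, then $p$ and $p-e$ are diagonal, and $y$ maps the basis vectors in $(p-e)H$ to basis vectors.

(c) Let $y'\in\mathcal O_2$ be a partial isometry with the same source and range as $y$, and with $y'(p-e)=y(p-e)$. Then $w=p+yy'^*$ is an end unitary. The endomorphism $\operatorname{Ad}(w^*)\circ\alpha$ agrees with $\alpha$ on mixed monomials and sends $sP$ to $y'$.

*Proof.* (a) We have $S_i=\sum_{|\nu|=2}S_{i\nu}S_\nu^*$. Each $S_\mu$ with $|\mu|\ge2$ equals $S_{\mu'}$ or $sPS_{\mu'}$, where $\mu'$ begins with $01$ or $10$. This proves the first claim. Under the further hypotheses, the unitary $\sum t_iS_i^*$ has nonnegative integer entries. It is a permutation matrix, so it lies in $V$ by Lemma 1(a).

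(b) The projection $p-e$ is the supremum of the $\alpha(P_{i\mu})$ with $\mu$ mixed and $P_{i\mu}\le P$. For these words, $y\alpha(P_{i\mu})=\alpha(S_{(1-i)\mu}S_{i\mu}^*)$.

(c) The unitary $w$ is the identity on $pH$ and on $y(p-e)H=(1-p-k)H$. So it is an end unitary, and it commutes with the images of mixed monomials. Finally, $w^*yw=w^*y=y'y^*y=y'$. ∎

**Proof of Theorem A.** Proposition 4 applies to $\lambda_v$ for $v\in V$, so $v[q]$ is a well-defined unitary of $\mathcal O_2$. The "if" statements in (1) and (2), and the stated agreements with $\lambda_v$, follow from (5) and the fact that end unitaries commute with $\lambda_v(F')$.

Suppose $\alpha(F')\subseteq V$. By Proposition 4 and reversibility of the exchange, $\alpha=\beta^{q_0}$ with $\beta$ straight. Form $p$ and $y$ for $\beta$. Lemmas 1(c) and 5(b) give $y'\in\mathcal I$ as in Lemma 5(c). By Lemma 5(a) and (c), $\operatorname{Ad}(w^*)\circ\beta=\lambda_v$ with $v\in V$, and $w$ is an end unitary for $\lambda_v$. The exchange construction commutes with conjugation, so
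$$\alpha=\operatorname{Ad}(w)\circ\lambda_{v[q]},\qquad q=w^*q_0w.$$
This proves (2).

If $\alpha(T)\subseteq V$, then $y=zp\in\mathcal I$. We may take $y'=y$ and $w=1$, which proves (1). Statement (3) follows from (2), (5) and $F=\langle F',x_{00},x_{11}\rangle$. ∎

**Example 6.** Let $v=x^{-1}$, so that $t_0=P_0+S_{10}S_1^*$ and $t_1=S_{11}$. These maps are increasing and $t_0X<t_1X$, so $\lambda_v(F)\subseteq F$ and $\lambda_v(T)\subseteq T$. Here $f_0=P_0$, $f_1=0$, and
$$(1-z)S_0=S_0-S_{110}=x^{-1}(S_{00}-S_{10}).$$
Hence $v[q]=u_c$ for $q=P_0-S_0cS_0^*$. By (5), $\lambda_{u_c}=\lambda_v$ on $T$. But $\lambda_{u_c}(P_0)f=q$, so $S_0^*\lambda_{u_c}(P_0)S_0=1-c$. For $c\notin\mathcal D$, such as $c=(1+s)/2$, the diagonal is not preserved, and so $u_c\notin V$.

**Example 7.** In contrast with $F'$ and $T$, an endomorphism that maps $F$ into $V$ need not agree on $F$ with any $\lambda_{v'}$, $v'\in V$.

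Define $v\in V$ by $vS_0=S_0sS_0^*+S_{10}S_1^*$ and $vS_1=S_{11}$. Then $k=k_0=P_0$. All nonzero projections of $\mathcal O_2$ are equivalent, so there is a unitary $w_0$ with $w_0sw_0^*=S_0sS_0^*+P_1$. Put $w=S_0w_0S_0^*+P_1$ and $\alpha=\operatorname{Ad}(w)\circ\lambda_v$. Since $\lambda_v(F)$ acts on $kH$ by powers of $S_0sS_0^*$, we have $\alpha(F)\subseteq V$.

Suppose $\alpha=\lambda_{v'}$ on $F$ with $v'\in V$. By Lemma 2(a), all three endomorphisms have the same $k$ and $e$. The permutation $\lambda_{v'}(s)$ then conjugates $\alpha(x_{00})|_{kH}$ to $\alpha(x_{10})|_{eH}=\lambda_v(x_{10})|_{eH}$. The first fixes a basis vector and the second does not, a contradiction.

## 5. Proof of Theorem B

Assume $(R_\Gamma)$. Since $f_i\in\mathcal O_2$ and $t_if_i=f_i$, we have $f=0$. By Proposition 4, $\alpha$ itself is straight. Put $a=\alpha(x_{10}x_{01})$ and $b=\alpha(x_{00}x_{11})$, so that $zb=az$. We need the following observation.

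> $(*)$ Let $h=khk\in\mathcal O_2$ be positive. If $\Gamma=F'$, or if $\Gamma=F$ and $h$ commutes with $b$, then $h=0$.

Indeed, $h_i=k_ihk_i=t_it_i^*ht_it_i^*$ lies in $\mathcal O_2$. In the first case $h_i=0$ directly. In the second, $b=Uk_0+U^{-1}k_1$ on $kH$, so $t_ih_it_i^*=h_i$ and again $h_i=0$. Positivity gives $h=0$.

*The unitary lies in $V$.* By Lemma 5(a), it suffices to show $y\in\mathcal I$. This is clear for $\Gamma=T$. Otherwise let $h=(1-p)m_z$, which lies in $\mathcal D$ by Lemma 1(b). Lemma 5(b) gives $h=khk$. If $\Gamma=F$, then $a$ and $b$ are permutations, so $zb=az$ gives $m_z(b\omega)=m_z(\omega)$, and $h$ commutes with $b$. In both cases $h=0$ by $(*)$. So $y^*=z(1-p)$ is a partial permutation matrix, and $y\in\mathcal I$.

*Uniqueness.* Let $\alpha'=\alpha$ on $\Gamma$, and mark the objects attached to $\alpha'$ with primes. Lemma 2(a) gives $e'=e$. By (4), $z'f'H$ and $zfH$ both equal the fixed space of $a$ in $eH$, so $f'=0$. Lemma 2(b) now gives $\alpha'(P_\mu)=\alpha(P_\mu)$ for mixed $\mu$. Hence $\alpha'$ and $\alpha$ agree on mixed monomials.

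By Lemma 5, $\alpha'=\operatorname{Ad}(w^*)\circ\alpha$ for the end unitary $w=p+yy'^*$, which therefore commutes with $\alpha(\Gamma)$. If $\Gamma=T$, then $y'=zp=y$. Otherwise apply $(*)$ to $(w-1)^*(w-1)$. In all cases $w=1$.

*Sharpness.* If $(R_T)$ fails, then $f\ne0$. The algebra $f\mathcal O_2f$ has uncountably many projections $q$. The $\alpha^q$ are distinct and agree with $\alpha$ on $T$.

If $(R_{F'})$ or $(R_F)$ fails, replace a witness $h$ by $hh^*$. Then $h=k_ihk_i$ is nonzero and positive, and it commutes with $\alpha(F')$. In the case of $(R_F)$ it commutes with $U$, and hence with $\alpha(F)$ by (4). Let $w_\theta=\exp(\sqrt{-1}\,\theta h)$. The endomorphisms $\operatorname{Ad}(w_\theta)\circ\alpha$ agree with $\alpha$ on $\Gamma$. They send $S_{1-i}$ to $t_{1-i}w_\theta^*$, so uncountably many are distinct.

Since $V$ is countable, (2) follows. ∎

## 6. Reduction to $V$ when $F$ is preserved

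Example 7 relies on torsion. Inside $F$, Lemma 1(c) has an equivariant version.

**Lemma 8.** Let $a,b\in F$ and $y\in\mathcal O_2$ satisfy
$$y^*y=\operatorname{supp}a,\qquad yy^*=\operatorname{supp}b,\qquad ya=by.$$
Then some $y'\in\mathcal I$ satisfies the same equations and has nonzero entries only where $y$ does.

*Proof.* Remove from $[0,1]$ the closure of the set of dyadic fixed points of $a$. Call the closures of the remaining components the *blocks* of $a$. There are finitely many blocks. They have dyadic endpoints, and their irrational points make up $\operatorname{supp}a$. The interior of a block contains finitely many fixed points, all rational and non-dyadic.

An $a$-invariant continuous function on $X$ is constant on the irrational points of each block. Indeed, orbits converge to the neighbouring fixed points, and a non-dyadic point has only one preimage in $X$.

Since $y_{b\eta,a\omega}=y_{\eta\omega}$, this applies to the functions $\sum_\eta\chi(y_{\eta\omega})$ of Lemma 1(b). So all columns in one block have the same nonzero entries. Consequently every nonzero entry $c$ of $y$ is isolated among its entries.

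Fix such a $c$. By Lemma 1(a), the closure $L\subset[0,1]^2$ of $\{(\omega,\eta):y_{\eta\omega}=c\}$ is a finite union of segments, with dyadic endpoints and slopes in $2^{\mathbb Z}$. It is invariant under $a\times b$. Call a point of $L$ *regular* if, near it, $L$ is the graph of a continuous function on an open interval. The other points form a finite invariant set. As $a$ and $b$ are increasing, these points are fixed by $a\times b$. So every point of $L$ over a non-fixed point of $a$ is regular.

A *branch* of value $c$ is a continuous function $\gamma$ on a block $C$ whose graph consists of finitely many subsegments of these segments, with dyadic endpoints. Every position with entry $c$ lies on exactly one branch.

* For existence, follow a segment through it in both directions. An endpoint over the interior of $C$ is dyadic, hence regular, so another segment continues past it.
* For uniqueness, two branches through the position agree near it, by regularity. They cannot separate at a non-dyadic point, where both are affine, or at an interior dyadic point, where $L$ is regular.

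Over a component of $\{t:a(t)\ne t\}$, the set $L$ is a finite covering space, so it is a finite disjoint union of graphs. The map $a\times b$ preserves their vertical order and hence preserves each one. Therefore $\gamma a=b\gamma$ for every branch. Since $\gamma$ and its inverse preserve dyadic points, $\gamma(C)$ is a block of $b$.

The nonzero positions of $y$ are thus partitioned into branches $\gamma$, with constant entries $c_\gamma$. For blocks $C$ of $a$ and $C'$ of $b$, put
$$M_{C'C}=\sum_{\gamma:\,C\to C'}|c_\gamma|^2.$$
The nonzero rows and columns of $y$ have norm one, so all row and column sums of $M$ equal one. Hence $M$ is square and doubly stochastic. By Birkhoff's theorem there is a bijection $C\mapsto C'$ with every $M_{C'C}>0$. Choose one branch $C\to C'$ for each $C$, and let $y'$ be their sum. ∎

**Proposition 9.** If $\alpha(F)\subseteq F$, then in Theorem A(2) we can choose $w$ commuting with $\lambda_v(F)$. In particular, $\alpha=\lambda_v$ on $F$.

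*Proof.* Take $\beta,p,y$ as in the proof of Theorem A, so that $\beta=\alpha$ on $F$. Put
$$a_0=\beta(x_{10}),\quad b_0=\beta(x_{00}),\quad a_1=\beta(x_{01}),\quad b_1=\beta(x_{11}).$$
Then $za_iz=b_i$ and $ya_i=b_iy$. An element $g\in F$ has no finite orbits other than fixed points, so $\operatorname{supp}g$ is the range projection of $g-1$. The projections $\operatorname{supp}a_i$ are therefore orthogonal subprojections of $p$, and $y$ carries them to the $\operatorname{supp}b_i$.

Write $y=y_0+y_1+y_2$, with $y_i=y\operatorname{supp}a_i$ for $i=0,1$. Apply Lemma 8 to $y_0$ and $y_1$, and Lemma 1(c) to $y_2$. The sum $y'\in\mathcal I$ of the results has the same source and range as $y$, and $y'a_i=b_iy'$. It agrees with $y$ on every basis vector that $y$ sends to a basis vector, so it can be used in the proof of Theorem A.

The end unitary $w=p+yy'^*$ commutes with $b_0$, $b_1$ and $\beta(F')$. Hence it commutes with $\beta(F)$, and $\lambda_v=\operatorname{Ad}(w^*)\circ\beta$ agrees with $\beta$ on $F$. ∎

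Together with Theorem A, this proves the first sentences of Theorem C(1) and C(2).

## 7. The combinatorial classification

For $\alpha=\lambda_v$ with $v\in V$, define a continuous surjection $\phi:X\to X$ by $\phi^{-1}(\mu X)=t_\mu X$. Let $\psi:X\to\mathbb T$ be its composite with binary expansion. Then $\delta_\omega\in E(\psi(\omega))H$, and $\phi\circ\alpha(g)=g\circ\phi$ for $g\in\mathcal I$. If $g$ is the identity on a clopen set $A$, then $\alpha(g)$ is the identity on $\phi^{-1}A$.

**Lemma 10.** An elementary endomorphism maps $F$ into $F$ and $T$ into $T$.

*Proof.* For $v\in F$, the maps $t_\mu$ are increasing and their images are intervals in lexicographic order. So $\lambda_v$ preserves $F$ and $T$. So does $\lambda_{vs}=\lambda_v\circ\sigma$, since $\sigma$ acts on $V$ as conjugation by a reflection.

Now let $v\in F\cup Fs$ and $t_0(Q)=Q$. The map $t_0$ is an order isomorphism onto an interval, so it preserves each maximal interval of $Q$. Thus $\kappa_0\in F$, and every $\kappa_r$ lies in $T$. The point $0^\infty$ is fixed by $t_0$ or $t_1$, so $\psi(0^\infty)=0$. For $r\ne0$, the element $\kappa_r$ is the identity outside $\psi^{-1}(r)$, so it fixes $0^\infty$ and lies in $F$. Now apply (6). ∎

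**Proposition 11.** If $v\in V$ and $\alpha=\lambda_v$ maps $F'$ into $T$, then $\alpha$ has the form (1), with elementary $\beta_j$ and isometries $g_j\in\mathcal I$ satisfying $\sum g_jg_j^*=1$.

*Proof.* **Step 1: $\psi$ is piecewise monotone.** Suppose $\psi(r^-)\ne\psi(r^+)$. At least one of these points is nonzero, so some $g\in F'$ moves one and is the identity near the other. Then $\alpha(g)$ fixes exactly one of $r^\pm$, which is impossible in $T$. So $\psi$ descends to a continuous surjection $\mathbb T\to\mathbb T$.

The group $\alpha(F')$ fixes $\psi^{-1}(0)$ pointwise. It therefore preserves each complementary open arc $J$, together with its order. The set $\psi(J)$ is connected and $F'$-invariant, so it equals $(0,1)$.

If $\psi|_J$ were not monotone, there would be $a<b$ in $J$ with $\psi(a)=\psi(b)$ and $\psi$ nonconstant on $[a,b]$. The interval $\psi([a,b])$ would have an endpoint $m\ne\psi(a)$. Choose $g\in F'$ moving $m$ and equal to the identity near $\psi(a)$. Then $\alpha(g)$ preserves $[a,b]$, so $g$ preserves $\psi([a,b])$ and fixes $m$. This is a contradiction.

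Regard each $J$ as an ordered open subset of $X$, with $r^-<r^+$. For mixed $\mu$, the sets $J\cap t_\mu X$ are nonempty and open, and they partition the compact set $t_\mu X$. So they are clopen, and there are finitely many $J$. Let $\prec$ be the order on $J$ or its reverse, chosen so that $\psi$ is nondecreasing.

**Step 2: separating the two images.** Let $c_J$ be the $\prec$-least point of $J\cap t_{10}X$. Then $\psi(c_J)=\frac12$. Consider the clopen set
$$N=\bigcup_J\{\omega\in J\cap t_{01}X:\ \omega\succ c_J\}.$$
By monotonicity, $\phi=\frac12^-$ on $N$. So $Q=z(N)$ is contained in $\phi^{-1}(1^\infty)$.

The element $a=\alpha(x_{01})$ preserves $t_{01}X$ and each ordered set $J$, and it fixes each $c_J$. Hence it preserves $N$ and each maximal interval of $N\cap J$. Since $zaz=U^{-1}$ on $k_1H$, we get $t_1(Q)=Q$.

Let $\alpha'=\lambda_{v\tau_Q}$. The element $\kappa_{1/2}$ equals $a^{-1}$ on $N$ and the identity elsewhere, so it lies in $T$. By (6), $\kappa_r\in T$ for all $r\ne0$, and $\alpha'(F')\subseteq T$. By Lemma 3, $\alpha'$ has the same map $\psi$, and hence the same arcs $J$.

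The set $Q$ misses every $J$, and $t_0(Q)=N$. Therefore
$$J\cap t_1'X=J\cap(t_1X\cup N)=\{\omega\in J:\omega\succeq c_J\}.$$
So $J\cap t_0'X\prec J\cap t_1'X$. Applying $\alpha'(g)$ for some $g\in F'$ with $g(\frac12)=\frac38$ gives
$$J\cap t_{010}'X\ \prec\ J\cap t_{011}'X.\tag{7}$$

**Step 3: the decomposition.** Let $M_J=J\cap t_{01}'X$. For $i=0,1$, the map $\alpha'(S_{01i}S_{01}^*)$ is a restriction of an element of $\alpha'(F')$. It therefore maps $M_J$ increasingly onto $J\cap t'_{01i}X$.

Choose a bijection $h_J:X\to M_J$ in $\mathcal I$ that is increasing for the arc order on $J$. By (7), there is $v_J\in F\cup Fs$ with
$$h_J^*\,\alpha'(S_{01i}S_{01}^*)\,h_J=v_JS_i\qquad(i=0,1).$$
The elements $g_J=t_{01}'^*h_J\in\mathcal I$ are isometries with $\sum g_Jg_J^*=1$, and $t_i'=\sum_Jg_Jv_JS_ig_J^*$.

Since $t_0'(Q)=Q$, the map $v_JS_0$ carries $Q_J=g_J^{-1}(Q)$ onto itself. Interchanging $t_0'$ and $t_1'$ on $Q$ again gives
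$$\alpha=\sum_Jg_J\,\lambda_{v_J\tau_{Q_J}}(\cdot)\,g_J^*.\qquad∎$$

**Completion of the proof of Theorem C.** For a decomposition (1) we have
$$g_j=\lambda_v(h)\,g_j\,\beta_j(h)^{-1}\qquad(h\in V).\tag{8}$$

(1) Suppose $\lambda_v(T)\subseteq T$, and decompose $\lambda_v$ by Proposition 11. By (8) and Lemma 10, the discontinuities of $g_j:\mathbb T\to\mathbb T$ form a finite $\beta_j(T)$-invariant set. The map $\psi$ of $\beta_j$ sends it to a finite $T$-invariant subset of $\mathbb T$, so it is empty. A continuous injection of the circle into itself is onto. Hence $n=1$ and $g_1\in T$. The converse follows from Lemma 10.

(2) Suppose $\lambda_v(F)\subseteq F$. In the same way, the discontinuities of $g_j:[0,1)\to[0,1)$ form a finite $\beta_j(F)$-invariant set. Since $\beta_j(F)$ consists of increasing maps, it fixes each of them.

Conversely, suppose they are fixed. They cut $[0,1)$ into $\beta_j(F)$-invariant intervals, each of which $g_j$ maps increasingly onto an interval. As $j$ varies, these image intervals partition $[0,1)$. For $h\in F$, the element $\lambda_v(h)$ maps each of them increasingly onto itself. So $\lambda_v(h)\in F$.

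(3) We use two published theorems.

* Power [Po]: every unitary of $\mathcal O_2$ normalising $\mathcal D$ is a product of a unitary of $\mathcal D$ and an element of $V$.
* Brin [Br1]: the normaliser of $T$ in $\operatorname{Homeo}_+(\mathbb T)$ is $T$.

Let $\alpha$ be an automorphism with $\alpha(F')\subseteq T$. By the Corollary and Proposition 11, it has the form (1). The projections $g_jg_j^*$ are central, so $n=1$ and $\beta_1$ is an automorphism. Its set $Q$ satisfies $\beta_1(S_1)Q\beta_1(S_1)^*=Q$, so $Q=\emptyset$ by $(R_F)$. Thus $\beta_1=\lambda_v\circ\sigma^\epsilon$, where $\epsilon\in\{0,1\}$, $v\in F$ and $\lambda_v$ is an automorphism.

The algebra $\lambda_v(\mathcal D)\subseteq\mathcal D$ is maximal abelian, so it equals $\mathcal D$. The map $\phi$ of $\lambda_v$ is therefore an increasing homeomorphism of $X$, and $\lambda_v(g)=\phi^{-1}g\phi$ for $g\in\mathcal I$. For $g\in V$, the unitary $\lambda_v^{-1}(g)$ normalises $\mathcal D$ and induces $\phi g\phi^{-1}$ on $X$. By Power's theorem, this map lies in $V$.

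So $\phi$ normalises $V$. Being increasing, it descends to a homeomorphism of $\mathbb T$ that fixes $0$ and normalises $T$. Brin's theorem gives $\phi\in F$, and $\lambda_v=\operatorname{Ad}(\phi^{-1})$.

Hence $\alpha=\operatorname{Ad}(g)\circ\sigma^\epsilon$ with $g\in V$ and $gF'g^{-1}\subseteq T$. The discontinuities of $g:\mathbb T\to\mathbb T$ form a finite $F'$-invariant set, so $g$ is continuous off $0$. It maps $(0,1)$ continuously and bijectively onto $\mathbb T\setminus\{g(0)\}$, so $g\in T$. If $\alpha(F')\subseteq F$, then $F'$ fixes $g^{-1}(0)$, so $g(0)=0$ and $g\in F$. The converses are immediate. ∎
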